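\documentclass[oneside,12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\q}{\vect q}
\newcommand{\n}{\vect n}
\newcommand{\x}{\vect x}
\newcommand{\vel}{\vect v}
\newcommand{\V}{\vect V}
\newcommand{\W}{\vect W}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\rad}{\mathrm{rad}}

\title{\textbf{Nonexistence of Finite Absorbers in\\ Wheeler--Feynman Electrodynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wheeler and Feynman obtain radiation damping from time-symmetric electrodynamics by imposing the complete absorption condition. We prove that for any finite number of point charges with positive masses this condition is compatible with the equations of motion only if no charge is ever accelerated. No smallness, symmetry or scattering behavior is assumed. The same holds in Maxwell--Lorentz theory without self-interaction if the free fields decay faster than $|t|^{-3}$ along the world lines, and this rate is sharp. For motions obeying uniform bounds we deduce that the Wheeler--Feynman and Lorentz--Dirac equations have no accelerated solution in common, and that in the Lorentz--Dirac $N$-body problem all accelerations tend to zero.
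\end{abstract}

\section{Introduction}

We ask whether finitely many point charges can absorb their own radiation. The question involves three theories, WF, LD and ML-SI, and one constraint, AC. We introduce them first, with the abbreviations of Bauer, Deckert and D\"urr \cite{BDD}.

Consider $N$ particles with masses $m_i>0$, charges $e_i\in\R\setminus\{0\}$ and world lines $z_i(t)=(t,\q_i(t))$. The speed of light is one and the Minkowski product has signature $(+,-,-,-)$. Bold letters denote three-vectors, $\vel_i=\dot\q_i$, and $U_i=\dot z_i/\sqrt{\dot z_i\cdot\dot z_i}$ is the four-velocity. The retarded ($-$) and advanced ($+$) Li\'enard--Wiechert fields of the $j$-th charge at $x=(t,\x)$ are $F^{\mu\nu}_{j,\pm}=\partial^\mu A^\nu_{j,\pm}-\partial^\nu A^\mu_{j,\pm}$, where
\[
 A_{j,\pm}(x)=\frac{e_j\,\dot z_j(t^\pm)}{|(x-z_j(t^\pm))\cdot\dot z_j(t^\pm)|},
 \qquad t^\pm=t\pm\|\x-\q_j(t^\pm)\|.
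\]
We write $Fy$ for the vector $F^{\mu\nu}y_\nu$.

WF, the electrodynamics of Wheeler and Feynman \cite{WF45,WF49}, is the system
\begin{equation}\label{WF}
 m_i\dot U_i=\sum_{j\ne i}(G_{ij,-}+G_{ij,+}),\qquad
 G_{ij,\pm}(t):=\tfrac12e_iF_{j,\pm}(z_i(t))\,\dot z_i(t).
\end{equation}
It is time-symmetric and contains no divergent self-field. Radiation damping, on the other hand, is described by LD, the Lorentz--Dirac equations \cite{Dirac}
\begin{equation}\label{LD}
 m_i\dot U_i=e_i\Big[\sum_{j\ne i}F_{j,-}+F_i^\rad\Big](z_i)\,\dot z_i,\qquad
 F^\rad_i:=\tfrac12(F_{i,-}-F_{i,+}).
\end{equation}
The field $F_i^\rad$ extends continuously to a $C^3$ world line. There Dirac found, with primes for proper time derivatives,
\begin{equation}\label{Dirac}
 F_i^\rad(z_i)\,U_i=\tfrac23e_i\big(U_i''+(U_i'\cdot U_i')U_i\big).
\end{equation}

The right-hand sides of (\ref{LD}) and (\ref{WF}) differ by $e_iF^\rad(z_i)\dot z_i$, where $F^\rad:=\sum_jF_j^\rad$. Hence a solution of WF solves LD as soon as it obeys the \emph{complete absorption condition}
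\[
 \text{AC:}\qquad F^\rad=0 .
\]
This is the general derivation of radiation damping in \cite{WF45}. It also underlies ML-SI, the Maxwell--Lorentz theory without self-interaction of \cite{BDD}. There the field of the $j$-th charge contains in addition a free Maxwell field $F_{0,j}$, so that
\begin{equation}\label{MLSI}
 m_i\dot U_i=\sum_{j\ne i}(G_{ij,-}+G_{ij,+})+g_i
\end{equation}
with $g_i=e_i\sum_{j\ne i}F_{0,j}(z_i)\dot z_i$. In \cite{BDD} the solution set $\text{ML-SI}\cap\text{AC}$ is proposed as the description of radiation phenomena.

The derivation says nothing about whether such solutions exist. One would hope that they do when $N$ is large, with most of the charges acting as an absorbing medium. We show that for every $N$
\begin{equation}\label{slogan}
 \text{WF}\cap\text{AC}\subseteq\{\text{families of straight world lines}\}.
\end{equation}
Thus in a finite system AC holds only if there is nothing to damp. Under uniform bounds on the motion we show further that no weaker condition can take the place of AC, since already $\text{WF}\cap\text{LD}$ contains only straight world lines.

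The status of AC has been unclear. Bauer, Deckert, D\"urr and Hinrichs \cite{BDDH14} question it on physical grounds and favor a statistical argument. De Luca \cite{DeLuca} notes that no many-body solutions of WF satisfying the absorber hypothesis are known. The known solutions of WF, such as circular orbits \cite{Schild}, collinear scattering \cite{BDDH17} and conditional solutions for rigid charges \cite{BDD2}, do not decide the matter. Nor does the rule that accelerated charges radiate, because it is false for systems. Marino \cite{Marino} excluded bounded nonradiating accelerated motions of two point charges, but he also exhibited point charges that accelerate without radiating. Infinite lattices have nonradiating modes in the dipole approximation \cite{CG}. A proof of (\ref{slogan}) must therefore use the equations of motion.

Our proof has three steps. First, AC forces the world lines onto complex algebraic curves, so they can be continued analytically through $t=\infty$ from the far future to the far past. Second, this continuation preserves the inertial term of (\ref{WF}) but reverses the force between charges that fly apart. Adding the equations of motion at the two ends of time therefore removes all these forces. Third, we look at a group of charges with extremal asymptotic velocity. A maximum principle on the curve gives a strict sign to a certain residue, while conformal invariance of the remaining forces makes the same residue vanish.

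Several tools are borrowed. The first step adapts the power sum proof of Wood's converse to Abel's theorem \cite{Wood} (see also \cite{Griffiths,Weimann}) to null hyperplanes and real $C^2$ curves. Its transport equation is familiar from shear-free null congruences \cite{Newman}. Particles on a common algebraic curve were studied for other purposes in \cite{KKM}. We also use Whittaker's plane wave representation \cite{Whittaker}, the conservation laws of \cite{WF49}, and the conformal invariance of the interaction \cite{Ryder}. Deducing the decay of accelerations from finiteness of the radiated energy is the strategy that Komech and Spohn \cite{KS} used for one rigid charge.

\section{Our Results}

\begin{definition}[Motions]
A \emph{world line} is a curve $z(t)=(t,\q(t))$ with $\q\in C^2(\R,\R^3)$, $\|\dot\q(t)\|<1$ for all $t$, and
\begin{equation}\label{cones}
 |t|-\|\q(t)\|\to\infty\qquad\text{as }|t|\to\infty .
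\end{equation}
A \emph{motion} is a family of $N$ pairwise disjoint world lines.
\end{definition}

Condition (\ref{cones}) says exactly that every forward and every backward light cone meets the world line. Without it AC could not be written down. Speeds may approach one, accelerations may be unbounded, and distances may approach zero.

\begin{definition}[Dark Directions]
For $u\in\R$ and $\n\in S^2$ let $t_j(u,\n)$ be the unique solution of $t-\n\cdot\q_j(t)=u$. With $\perp$ denoting the component orthogonal to $\n$, put
\[
 \W_j(u,\n):=\frac{e_j\vel_j^\perp}{1-\n\cdot\vel_j}\bigg|_{t=t_j(u,\n)},\qquad \W:=\sum_{j=1}^N\W_j .
\]
The direction $\n$ is called \emph{dark} if $\W(\cdot,\n)$ is constant.
\end{definition}

The total retarded electric field at $(u+r,r\n)$ is $-r^{-1}\partial_u\W(u,\n)+o(r^{-1})$ as $r\to\infty$. So a direction is dark if no radiation ever leaves along it. An \emph{electrostatic equilibrium} is an arrangement of charges at distinct points in which the Coulomb force on each of them vanishes. A single charge counts as one. Our main result is:

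\begin{theorem}[Nonexistence of Finite Absorbers]\label{thm:main}
Let a motion solve (\ref{MLSI}) on $\R$, where the $g_i$ are arbitrary forces with $g_i(t)=o(|t|^{-3})$ as $t\to\pm\infty$. Assume one of the following:
\begin{enumerate}[(a)]
\item $F^\rad=0$ off the world lines in $\R\times B$, for some open ball $B\subset\R^3$;
\item all directions in some non-empty open subset of $S^2$ are dark.
\end{enumerate}
Then:
\begin{enumerate}[(i)]
\item All world lines are straight.
\item Each maximal family of parallel world lines is an electrostatic equilibrium in its rest frame.
\item If $N=2$, or if $N\ge2$ and all charges have the same sign, no such motion exists.
\end{enumerate}
\end{theorem}

The case $g_i=0$ gives (\ref{slogan}). By (b), a finite system cannot even be opaque in a narrow solid angle. In Section \ref{sec:limits} we show that $o(|t|^{-3})$ cannot be replaced by $O(|t|^{-3})$.

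The other two theorems assume nothing about absorption.

\begin{definition}[Regular Motions]
A motion is \emph{regular} with constants $v<1$, $b<\infty$, $d>0$ if it is $C^3$ and for all times and all $i\neq j$
\[
 \|\dot\q_i\|\le v,\qquad \|\ddot\q_i\|+\|\dddot\q_i\|\le b,\qquad \|\q_i-\q_j\|\ge d .
\]
\end{definition}

For solutions of LD the bound on $\dddot\q_i$ follows from the others by (\ref{Dirac}).

\begin{theorem}[Relaxation in LD]\label{thm:LD}
Let a regular motion solve LD for all large $t$. Then:
\begin{enumerate}[(i)]
\item $\ddot\q_i(t)\to0$ and $\dddot\q_i(t)\to0$ as $t\to\infty$, for every $i$.
\item Two charges can stay at bounded distance as $t\to\infty$ only if they belong to a subfamily of the charges that admits an electrostatic equilibrium.
\end{enumerate}
The same holds for $t\to-\infty$ if LD is solved for all large negative $t$.
\end{theorem}

Hence no regular solution of LD describes a classical atom or molecule in lasting internal motion, whatever the number of its constituents.

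\begin{theorem}[Incompatibility of WF and LD]\label{thm:both}
\leavevmode
\begin{enumerate}[(i)]
\item A regular motion that solves both WF and LD on $\R$ consists of straight world lines.
\item Fix $N$, the masses, the charges and $v,b,d$. For every $\delta>0$ there is an $\varepsilon>0$ with the following property. If a solution of WF is regular with these constants and $\|\ddot\q_i(t_0)\|\ge\delta$, then for some $j$ and some $t$ with $|t-t_0|\le1/\varepsilon$ the two sides of the $j$-th equation (\ref{LD}) differ by at least $\varepsilon$ in Euclidean norm.
\end{enumerate}
\end{theorem}

Sections \ref{sec:fields} and \ref{sec:curves} provide the tools, and the theorems are proved in Sections \ref{sec:main} and \ref{sec:LD}. An algebraic lemma is deferred to the appendix.

\subsection{Properties of the Li\'enard--Wiechert Fields}\label{sec:fields}

With $R=x-z_j(s)$ and $\rho=R\cdot\dot z_j(s)$ the fields are \cite[Section 14.1]{Jackson}
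\begin{equation}\label{LW}
 F^{\mu\nu}_{j,\mp}(x)=\pm\frac{e_j}{\rho}\,\partial_s\frac{R^\mu\dot z_j^\nu-R^\nu\dot z_j^\mu}{\rho}\,\bigg|_{s=t^\mp}.
\end{equation}
Thus the retarded and the advanced field are given by the same rational expression with opposite signs. The reason is that $\rho$ is positive at $t^-$ and negative at $t^+$.

\begin{lemma}[Plane Wave Representation]\label{lem:plane}
The potential $\frac12(A_{j,-}-A_{j,+})$ extends continuously to $\R^4$. The electric and magnetic parts of $F_j^\rad$ are, as distributions,
\begin{equation}\label{plane}
 (\vect E_j^\rad,\vect B_j^\rad)(t,\x)=\frac1{4\pi}\,\partial_t^2\int_{S^2}(\W_j,\n\wedge\W_j)(t-\n\cdot\x,\n)\,d\n .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z(u,\n)=(Z^0,\vect Z):=z_j(t_j(u,\n))$. Fix $\x$ and put $r(s)=\|\x-\q_j(s)\|$. For a test function $\varphi$ supported in $\{r>0\}$, the substitution $t=s+\n\cdot(\x-\q_j(s))$ gives
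\[
 \int dt\,\varphi(t)\int\partial_uZ(t-\n\cdot\x,\n)\,d\n
 =\int ds\,\dot z_j(s)\,\frac{2\pi}{r(s)}\int_{s-r(s)}^{s+r(s)}\varphi(t)\,dt .
\]
The inequality $|t-s|\le r(s)$ is equivalent to $t^-\le s\le t^+$. Hence $\int\partial_uZ\,d\n=2\pi\int_{t^-}^{t^+}\dot z_j\,r^{-1}ds$. We differentiate in $t$, use $\partial_tt^\pm=r/|\rho|$, and obtain
\[
 \tfrac12(A_{j,-}-A_{j,+})(t,\x)=-\frac{e_j}{4\pi}\int\partial_u^2Z(t-\n\cdot\x,\n)\,d\n .
\]
The right-hand side is continuous on $\R^4$. Since $Z^0=u+\n\cdot\vect Z$ and $\W_j=e_j\partial_u\vect Z^\perp$, one more derivative gives (\ref{plane}).
\end{proof}

\begin{lemma}[Absorption and Darkness]\label{lem:dark}
If all directions are dark, then AC holds. If assumption (a) of Theorem \ref{thm:main} holds, then all directions are dark.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{plane}). For the second we begin by showing
\begin{equation}\label{mean}
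 \int_0^M\!\!\int_{S^2}\|\W_j\|\,d\n\,du=O(M)\qquad(M\to\infty).
\end{equation}
A spatial translation shifts $u$ by a bounded amount, so we may assume $\q_j(0)=0$. Put $r=\|\q_j\|$ and $\hat\x=\q_j/r$. Up to the factor $|e_j|$, the integral equals
\[
 \int_0^\infty dt\int_{\{t-\n\cdot\q_j(t)\le M\}}\|\vel_j^\perp\|\,d\n .
\]
The times $t\le2M$ contribute at most $8\pi M$. For $t\ge2M$ the inner domain is empty unless $t-r\le M$, and then $r\ge t/2$. On this domain $1-\n\cdot\hat\x\le2M/t$. So its area is at most $4\pi M/t$, and on it
\[
 \|\vel_j^\perp\|\le\|\vel_j-\hat\x\|+\|\hat\x-\n\|\le\sqrt{2(1-\dot r)}+2\sqrt{M/t}.
\]
The function $t-r$ is increasing, so $\int(1-\dot r)\,dt\le M$ over the relevant times. Schwarz's inequality now gives (\ref{mean}).

Assume (a), with $B$ centered at the origin. The distribution $F^\rad$ vanishes on all of $\R\times B$. Indeed, its potential is continuous, and a cutoff removing $\epsilon$-neighborhoods of the world lines has a gradient of size $O(\epsilon^2)$ in $L^1_{loc}$. Sum (\ref{plane}) over $j$, mollify in $t$, and apply $\partial_\x^\alpha$ at $\x=0$. This shows that $\int\n^\alpha\W(u,\n)\,d\n$ is a polynomial in $u$ for every multi-index $\alpha$. By (\ref{mean}) it is constant. Polynomials are dense in $C(S^2)$, so $\W$ does not depend on $u$.
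\end{proof}

The next lemma is a local form of the conservation laws for translations and special conformal transformations. It concerns a single pair of world lines and uses no equation of motion.

\begin{lemma}[Conformal Balance]\label{lem:conf}
Let $K(x)=a+2(\beta\cdot x)x-(x\cdot x)\beta$ with $a,\beta\in\R^4$. For $i\ne j$ let $z_j(s)$, $s=s(t)$, be the retarded point of $z_i(t)$. Write $z=z_i(t)$, $y=z_j(s)$, $R=z-y$, $\alpha=R\cdot\dot z$ and $\rho=R\cdot\dot y$. Then
\begin{equation}\label{conf}
 K(z)\cdot G_{ij,-}(t)+\frac{ds}{dt}\,K(y)\cdot G_{ji,+}(s)=\frac{e_ie_j}2\,\frac{d\Phi}{dt},
\end{equation}
where
\[
 \Phi=\frac{(K(z)\cdot R)(\dot z\cdot\dot y)}{\alpha\rho}-\frac{K(z)\cdot\dot y}{\rho}-\frac{K(y)\cdot\dot z}{\alpha}+2\beta\cdot R .
\]
\end{lemma}

\begin{proof}
We treat $t$ and $s$ as independent variables and evaluate on $R\cdot R=0$ at the end. There $ds/dt=\alpha/\rho$, so the total derivative is $D=\partial_t+(\alpha/\rho)\partial_s$. Since $\partial_t\rho=\dot z\cdot\dot y=-\partial_s\alpha$, every $C^1$ function $f$ satisfies
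\begin{equation}\label{D}
 \rho\,Df=\partial_t(\rho f)+\partial_s(\alpha f).
\end{equation}
Put $A=K(z)$, $B=K(y)$ and $\omega=\beta\cdot(z+y)$. Expanding the products gives
\begin{equation}\label{killing}
 (A-B)\cdot R=\omega\,R\cdot R ,
\end{equation}
and applying $\partial_t\partial_s$ to this identity gives
\begin{equation}\label{killing2}
 \dot A\cdot\dot y+\dot B\cdot\dot z-2\omega\,\dot z\cdot\dot y=2\rho\,D(\beta\cdot R).
\end{equation}
By (\ref{LW}), the left-hand side of (\ref{conf}) is $\frac12e_ie_j$ times
\[
 H:=\frac1\rho\Big[\partial_s\frac{f_1}\rho+\partial_t\frac{f_2}\alpha\Big],\qquad
 \begin{aligned}
 f_1&=(A\cdot R)(\dot z\cdot\dot y)-(A\cdot\dot y)\alpha,\\
 f_2&=(B\cdot R)(\dot z\cdot\dot y)-(B\cdot\dot z)\rho .
 \end{aligned}
\]
Using (\ref{D}) for $f=f_1/(\alpha\rho)$, and then (\ref{killing}), we find
\[
 H=D\frac{f_1}{\alpha\rho}+\frac1\rho\,\partial_t\Big[-\frac{\omega\,(R\cdot R)(\dot z\cdot\dot y)}\alpha+A\cdot\dot y-\rho\,\frac{B\cdot\dot z}\alpha\Big].
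\]
On $R\cdot R=0$ the $t$-derivative of the first term in brackets is $-2\omega\,\dot z\cdot\dot y$. By (\ref{D}), that of the third is $-\rho D(B\cdot\dot z/\alpha)+\dot B\cdot\dot z$. Now (\ref{killing2}) gives $H=D\Phi$.
\end{proof}

\subsection{The World Lines of an Absorber}\label{sec:curves}

We use B\'ezout's theorem in the following form \cite[Lecture 18]{Harris}. Let $X\subset\C^4$ be a reduced, possibly reducible, algebraic curve, and let $\ell$ be a linear form that is constant on no component. Call $\ell$ \emph{proper} if it vanishes at none of the finitely many points at infinity of $X$. In that case $\|z\|\le C(1+|\ell(z)|)$ on $X$, and outside finitely many values $\ell:X\to\C$ is an unramified covering with $\deg X$ sheets. Conversely, if some fiber of $\ell$ contains $\deg X$ distinct points, then it contains no others, $\ell$ is proper, and near these points $X$ is smooth with local coordinate $\ell$.

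A \emph{Laurent series} will always mean a function that is meromorphic at $t=\infty$.

\begin{lemma}[Algebraic Continuation]\label{lem:curve}
Suppose that a motion has a non-empty open set of dark directions. Then for each value $e$ of the charge there is an algebraic curve $X_e\subset\C^4$, and there is a $T_0>0$, such that:
\begin{enumerate}[(i)]
\item The points of $X_e$ with real time coordinate are exactly the points of the world lines with $e_i=e$. These world lines are real analytic.
\item The part of $X_e$ with $|t|\le T_0$ is compact. The part with $|t|>T_0$ consists of the graphs of Laurent series with real coefficients,
\begin{equation}\label{laurent}
 \hat\q_i(t)=\V_it+\vect b_i+\vect c_it^{-1}+\dots,\qquad\|\V_i\|<1,
\end{equation}
one for each $i$ with $e_i=e$.
\item There is a permutation $\pi$ with $e_{\pi(i)}=e_i$ such that $\hat\q_i(t)=\q_i(t)$ for $t>T_0$ and $\hat\q_i(t)=\q_{\pi(i)}(t)$ for $t<-T_0$.
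\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: power sums.} For $\zeta\in\C$ define two linear forms of $z=(t,\x)\in\C^4$ by
\begin{align*}
 \ell_\zeta(z)&=t-x_3+\zeta(x_1+ix_2)+\bar\zeta(x_1-ix_2)+|\zeta|^2(t+x_3),\\
 \lambda_\zeta(z)&=\partial_\zeta\ell_\zeta(z)=x_1+ix_2+\bar\zeta(t+x_3),
\end{align*}
where $\partial_\zeta$ is the Wirtinger derivative. With a stereographic parametrization $\n=\n(\zeta)$ of the sphere these read
\begin{equation}\label{forms}
 \ell_\zeta=(1+|\zeta|^2)(t-\n\cdot\x),\qquad
 \lambda_\zeta=\bar\zeta\,(t-\n\cdot\x)-(1+|\zeta|^2)\,\partial_\zeta\n\cdot\x .
\end{equation}
The real and imaginary parts of $\partial_\zeta\n$ span $\n^\perp$. Let $\Omega\subset\C$ be a non-empty open set on which $\n(\zeta)$ is dark.

For $s\in\R$ define $\tau_i(s,\zeta)$ by $\ell_\zeta(z_i(\tau_i))=s$, and put $L_i(s,\zeta)=\lambda_\zeta(z_i(\tau_i))$. Implicit differentiation gives $\partial_\zeta\tau_i=-L_i\partial_s\tau_i$. Since $\partial_\zeta\lambda_\zeta=0$, it follows that $\partial_\zeta L_i+L_i\partial_sL_i=0$. The sums $p_k=\sum_ie_iL_i^k$ therefore satisfy
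\[
 \partial_sp_{k+1}=-\tfrac{k+1}k\,\partial_\zeta p_k\qquad(k\ge1).
\]
By (\ref{forms}) and darkness, $\partial_s^2p_1=0$ on $\R\times\Omega$. Induction gives $\partial_s^{k+1}p_k=0$ there in the sense of distributions. As $p_k$ is continuous, $p_k(\cdot,\zeta)$ is a polynomial for all $k\geq0$ and $\zeta\in\Omega$.

\emph{Step 2: general position.} Let $Y\subset\C^4$ be closed. Suppose that the complex light cone $\{z':(z'-z)\cdot(z'-z)=0\}$ of every point $z$ of the $i$-th world line meets $Y$ in a finite set. We claim:
\begin{itemize}
\item[($*$)] For almost every $(s,\zeta)\in\R\times\C$, no point of $Y$ other than $z_i(\tau_i(s,\zeta))$ satisfies $\ell_\zeta=s$ and $\lambda_\zeta=L_i(s,\zeta)$.
\end{itemize}
The equations $\ell_\zeta(t,\x)=\lambda_\zeta(t,\x)=0$ say that $(1,\bar\zeta)$ lies in the kernel of
\[
 \begin{pmatrix}t-x_3&x_1-ix_2\\ x_1+ix_2&t+x_3\end{pmatrix}.
\]
The determinant is the Minkowski square of $(t,\x)$. So a non-zero solution $(t,\x)$ is a null vector, and it is a solution for only one $\zeta$. Hence each point $z_i(\tau)$ shares its values of $\ell_\zeta$ and $\lambda_\zeta$ with another point of $Y$ for only finitely many $\zeta$. The set of these exceptional pairs $(\tau,\zeta)$ is $\sigma$-compact, and by Fubini's theorem it has measure zero. So has its image under the $C^1$ map $(\tau,\zeta)\mapsto(\ell_\zeta(z_i(\tau)),\zeta)$. This proves ($*$).

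\emph{Step 3: the curve.} Fix $e$. Let $\Gamma$ be the union of the $\nu$ world lines with $e_i=e$, and let $X=X_e$ be its Zariski closure. Every irreducible component of $X$ contains infinitely many points of $\Gamma$, since otherwise the other components would already contain $\Gamma$. In particular, neither $t$ nor any $\ell_\zeta$ is constant on a component.

Apply ($*$) with $Y$ the union of all $N$ world lines. For almost every $\zeta\in\Omega$ the numbers $L_1(s,\zeta),\dots,L_N(s,\zeta)$ are then distinct for some $s$. For such $\zeta$, Step 1 and Lemma \ref{lem:power} show that $\prod_{e_i=e}(w-L_i(s,\zeta))$ has coefficients rational in $s$. Clearing denominators gives a polynomial $Q_\zeta(s,w)\neq0$ such that $Q_\zeta(\ell_\zeta,\lambda_\zeta)$ vanishes on $\Gamma$, and hence on $X$. Because $\Gamma$ is real, the polynomial on $\C^4$ with conjugate coefficients also vanishes on $X$. By (\ref{forms}), all but finitely many fibers of $\ell_\zeta:X\to\C$ therefore lie in finite unions of lines with direction $(1,\n(\zeta))$.

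Suppose a component of $X$ had dimension at least two. The fibers of $\ell_\zeta$ on it have no isolated points, so all but finitely many of them would be unions of such lines. The component would then be invariant under translations along $(1,\n(\zeta))$ for almost every $\zeta\in\Omega$. These vectors span $\C^4$, whereas $X\ne\C^4$. Hence $X$ is a curve.

\emph{Step 4: the degree.} The light cone of a point of $\Gamma$ contains only finitely many points of $\Gamma$. So it contains no component of $X$, and it meets $X$ in a finite set. Thus ($*$) applies to $Y=X$. Each point at infinity of $X$ is annihilated by $\ell_\zeta$ only for a null set of $\zeta$. We can therefore fix $\zeta\in\Omega$ such that $Q_\zeta$ exists, $\ell_\zeta$ is proper, and the conclusion of ($*$) holds for almost every real $s$ and all $i$ with $e_i=e$.

For almost every real $s$, a point of $X$ with $\ell_\zeta=s$ has $\lambda_\zeta=L_i(s,\zeta)$ for one of these $i$, because $Q_\zeta$ vanishes at it. By ($*$) it is the point $z_i(\tau_i)$. So these fibers have exactly $\nu$ points, and $\deg X=\nu$. Every real fiber of the form $t$ contains $\nu$ distinct points of $\Gamma$. B\'ezout's theorem now gives (i) and shows that $t$ is proper.

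\emph{Step 5: the ends.} For large $T_0$, the map $t$ is an unramified covering over $|t|>T_0$. A connected component of this covering with $p$ sheets is parametrized injectively by $t=\eta^p$, $\x=\sum_{k\le p}\vect a_k\eta^k$. We argue as in Rellich's theorem on Hermitian matrices. By (i), $\x$ is real on the rays $\arg\eta=0$ and $\arg\eta=\pi/p$. Hence $\vect a_k$ and $\vect a_ke^{i\pi k/p}$ are real, so $\vect a_k=0$ unless $p$ divides $k$. Then $\x$ is a function of $t$, and $p=1$.

We obtain $\nu$ real Laurent series with disjoint graphs. By (i) and continuity, each follows one world line of $\Gamma$ for $t>T_0$ and one for $t<-T_0$. This gives (iii). Finally, $\|\V_i\|\ge1$ would contradict (\ref{cones}).
\end{proof}

\subsection{Proof of the Nonexistence of Finite Absorbers}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dark} we may assume (b), so Lemma \ref{lem:curve} applies. We need two more lemmas. The first compares the forces at the two ends of time. The second determines the sign of the coefficients $\vect c_i$ for suitable $i$.

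For $i\ne j$ the series $\hat\q_i-\hat\q_j$ is not zero. Define the integer $\kappa_{ij}=\kappa_{ji}\le1$ by
\[
 \hat\q_i(t)-\hat\q_j(t)=t^{\kappa_{ij}}\big(\vect d_{ij}+O(1/t)\big),\qquad\vect d_{ij}\ne0 .
\]
Then $\kappa_{ij}=1$ if and only if $\V_i\ne\V_j$.

\begin{lemma}[Reversal of Forces]\label{lem:flip}
There is a Laurent series $G_{ij}$ such that
\begin{align*}
 G_{ij,-}+G_{ij,+}&=G_{ij}&&\text{for large positive }t,\\
 G_{\pi(i)\pi(j),-}+G_{\pi(i)\pi(j),+}&=(-1)^{\kappa_{ij}}G_{ij}&&\text{for large negative }t.
\end{align*}
For large positive $t$, each of $G_{ij,\pm}$ is itself a Laurent series, and the retarded and advanced times are Laurent series with a simple pole.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_{ij}$ and $\hat\vel_j=d\hat\q_j/dt$. We solve the light cone equation $r^2=\|\hat\q_i(t)-\hat\q_j(t-r)\|^2$ with $r=t^\kappa\sigma$ and $\epsilon=1/t$. It becomes
\begin{equation}\label{sigma}
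 \sigma^2=\Big\|t^{-\kappa}(\hat\q_i-\hat\q_j)(t)+\sigma\int_0^1\hat\vel_j(t-\theta r)\,d\theta\Big\|^2 .
\end{equation}
Here $\hat\vel_j(t-\theta r)$ is an analytic function of $1/(t-\theta r)=\epsilon/(1-\theta\epsilon^{1-\kappa}\sigma)$.

At $\epsilon=0$ the equation reads $\sigma^2=\|\vect d_{ij}+\sigma\V_j\|^2$. Since $\|\V_j\|<1$, it has two simple roots $\sigma_1>0>\sigma_2$. If $\kappa=1$, then $\sigma_1<1$, because $\|\vect d_{ij}+\V_j\|=\|\V_i\|<1$. So in all cases (\ref{sigma}) is analytic in $(\epsilon,\sigma)$ near both roots. The implicit function theorem yields real Laurent series $r_k(t)=t^\kappa(\sigma_k+O(1/t))$ for $k=1,2$. The series $s_k=t-r_k$ have a simple pole with positive leading coefficient.

Insert $x=(t,\hat\q_i(t))$, the curve $(s,\hat\q_j(s))$ and $s=s_k(t)$ into the right-hand side of (\ref{LW}), taken with the plus sign. Apply the result to $\frac12e_i(1,\hat\vel_i(t))$. This defines Laurent series $H_1,H_2$, since the denominators do not vanish for large real $t$. Put $G_{ij}=H_1-H_2$.

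For large positive $t$ we have $r_1>0>r_2$. So $s_1$ is the retarded time, $s_2$ is the advanced time, $G_{ij,-}=H_1$ and $G_{ij,+}=-H_2$. For large negative $t$ the $s_k$ are large and negative as well. The series then describe the particles $\pi(i)$ and $\pi(j)$, which carry the charges $e_i$ and $e_j$. If $\kappa$ is even, $s_1$ is again retarded and the force is $H_1-H_2$. If $\kappa$ is odd, $s_1$ is advanced, $s_2$ is retarded, and the force is $H_2-H_1$.
\end{proof}

Let $\hat U_i$ be the four-velocity of $\hat\q_i$. It is analytic at $t=\infty$ because $\|\V_i\|<1$. A Laurent series that is $o(|t|^{-3})$ along a half-line is $O(t^{-4})$. Hence the equation of particle $i$ as $t\to+\infty$ and that of particle $\pi(i)$ as $t\to-\infty$ give two relations between Laurent series:
\begin{equation}\label{two}
 m_i\frac{d\hat U_i}{dt}=\sum_{j\ne i}G_{ij}+O(t^{-4}),\qquad
 m_{\pi(i)}\frac{d\hat U_i}{dt}=\sum_{j\ne i}(-1)^{\kappa_{ij}}G_{ij}+O(t^{-4}).
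\end{equation}
With $\bar m_i=\frac12(m_i+m_{\pi(i)})>0$, their mean is
\begin{equation}\label{even}
 \bar m_i\frac{d\hat U_i}{dt}=\sum_{j\ne i,\ \kappa_{ij}\text{ even}}G_{ij}+O(t^{-4}).
\end{equation}
Only charges with $\V_j=\V_i$ occur in this sum.

Assertion (i): Let $J$ be the set of $i$ for which $\hat\q_i$ is not affine. The world lines are analytic, so it suffices to show that $J$ is empty. Suppose it is not. Choose $\bxi\in\R^3$ outside finitely many proper subspaces, so that $\bxi\cdot\hat\q_i$ is not affine for $i\in J$, and $\bxi\cdot\V_i\ne\bxi\cdot\V_j$ whenever $\V_i\ne\V_j$. Let $h=\max_{i\in J}\bxi\cdot\V_i$, let $\V$ be the velocity attaining this maximum, and put $I=\{i:\V_i=\V\}$. Then $I\cap J\neq\emptyset$, and $\vect c_i=0$ for $i\in I\setminus J$.

\begin{lemma}[Sign of the Tail]\label{lem:sign}
For $i\in I\cap J$ one has $\bxi\cdot\vect c_i>0$.
\end{lemma}

\begin{proof}
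Let $Y$ be the irreducible component of $X_{e_i}$ that contains the graph of $\hat\q_i$. It is not a line, so all its ends are graphs of series $\hat\q_j$ with $j\in J$. The function $f=ht-\bxi\cdot\x$ is not constant on $Y$.

Consider $\operatorname{Im}f$ on $Y\cap\{\operatorname{Im}t\ge0\}$. By Lemma \ref{lem:curve}(i) it vanishes where $t$ is real. Along the $j$-th end it equals $(h-\bxi\cdot\V_j)\operatorname{Im}t+O(1/|t|)$, so its lower limit at infinity is non-negative. If it took a negative value, it would attain a minimum at a point with $\operatorname{Im}t>0$. The open mapping theorem on the normalization of $Y$ forbids this. Hence $\operatorname{Im}f\ge0$.

On the $i$-th end, $f=-\bxi\cdot\vect b_i-\gamma t^{-k}+O(t^{-k-1})$ with some $k\ge1$ and some real $\gamma\ne0$. Letting $t\to\infty$ along rays gives $\gamma\sin k\theta\ge0$ for all $\theta\in(0,\pi)$. Therefore $k=1$ and $\bxi\cdot\vect c_i=\gamma>0$.
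\end{proof}

Now take $K$ from Lemma \ref{lem:conf} with $a=0$ and $\beta=(h,\bxi)$. Put $\hat z_i=(t,\hat\q_i)$, and write $[f]$ for the coefficient of $1/t$ in a Laurent series $f$. For $i\in I$, the expansion (\ref{laurent}) and $h=\bxi\cdot\V$ give
\begin{gather*}
 \beta\cdot\hat z_i=O(1),\qquad \hat z_i\cdot\hat z_i=(1-\|\V\|^2)t^2+O(t),\\
 \frac{d\hat U_i}{dt}=O(t^{-3}),\qquad
 \beta\cdot\hat U_i=\frac{\bxi\cdot\vect c_i}{\sqrt{1-\|\V\|^2}}\,t^{-2}+O(t^{-3}).
\end{gather*}
It follows that
\begin{equation}\label{res1}
 \Big[K(\hat z_i)\cdot\frac{d\hat U_i}{dt}\Big]=2\sqrt{1-\|\V\|^2}\;\bxi\cdot\vect c_i .
\end{equation}

By Lemma \ref{lem:flip}, all quantities in (\ref{conf}), including $\Phi$, are Laurent series for large positive $t$. The derivative of a Laurent series has no $1/t$ term. Moreover $[f(s(t))\,ds/dt]=[f]$ whenever $s$ has a simple pole, by the invariance of residues. Hence $[K(\hat z_i)\cdot G_{ij,-}]+[K(\hat z_j)\cdot G_{ji,+}]=0$. Adding the same relation with $i$ and $j$ exchanged gives
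\begin{equation}\label{res2}
 [K(\hat z_i)\cdot G_{ij}]+[K(\hat z_j)\cdot G_{ji}]=0 .
\end{equation}

Multiply (\ref{even}) by $K(\hat z_i)=O(t^2)$, sum over $i\in I$, and take the coefficient of $1/t$. The remainders do not contribute. All pairs on the right lie in $I$, and they cancel by (\ref{res2}). By (\ref{res1}) we are left with
\[
 \sum_{i\in I\cap J}\bar m_i\,\bxi\cdot\vect c_i=0 .
\]
This contradicts Lemma \ref{lem:sign} and proves (i).

Assertion (ii): For straight world lines, $\kappa_{ij}=0$ if they are parallel and $\kappa_{ij}=1$ otherwise. The sum in (\ref{even}) is thus the boosted Coulomb force exerted by the lines parallel to the $i$-th one. It is constant and $O(t^{-4})$, hence zero.

Assertion (iii): Two charges admit no electrostatic equilibrium. Neither do two or more charges of one sign, as an outermost one is pushed outward. By (ii), the velocities are therefore distinct. Choose $i$ such that $\V_i$ is an extreme point of their convex hull. Lorentz transformations act projectively on velocities, so in the rest frame of $i$ the other velocities $\V_j'$ lie in an open half-space bounded by a plane through the origin. In that frame the force of $j$ on $i$ is $-C_je_ie_j\V_j'\,t^{-2}+O(t^{-3})$ as $t\to\infty$, with $C_j>0$. The products $e_ie_j$ all have one sign, so the leading terms cannot cancel. This contradicts (\ref{two}).
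\end{proof}

\subsection{Proof of the Results on the Lorentz--Dirac Equations}\label{sec:LD}

In this section $C$ depends only on $N$, the masses, the charges and $v,b,d$. Put $D_{ij}(t)=\|\q_i(t)-\q_j(t)\|$. We call two points \emph{linked} if they are not time-like separated. If $z_i(t)$ and $z_j(s)$ are linked and $r=\|\q_i(t)-\q_j(s)\|$, the speed bound gives
\begin{equation}\label{linked}
 |t-s|\le r,\qquad(1-v)r\le D_{ij}(t),\,D_{ij}(s)\le(1+v)r .
\end{equation}

\begin{lemma}[Field Bounds]\label{lem:bounds}
Let $z_j$ be a world line of a regular motion, $x=(t,\x)$ and $D=\|\x-\q_j(t)\|$. Let $b_j(x)$ be the maximum of $\|\ddot\q_j\|+\|\dddot\q_j\|$ on $[t^-,t^+]$. Then
\[
 \|F_{j,\pm}(x)\|\le C(D^{-1}+D^{-2}),\qquad\|F_j^\rad(x)\|\le\frac{C\,b_j(x)}{1+D}.
\]
\end{lemma}

\begin{proof}
In (\ref{LW}) both $|\rho|$ and $|t^\pm-t|$ are comparable to $D$. The terms containing the acceleration are bounded by $Cb_j(x)/D$. The other terms form the boosted Coulomb field of the tangent line at $t^\pm$. This gives the first bound.

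At time $t$ the two tangent lines have distance comparable to $D$ from $\x$. Their velocities differ by at most $Cb_j(x)D$, and their positions by at most $Cb_j(x)D^2$. Their fields therefore differ by at most $Cb_j(x)/D$, which gives the second bound for $D\ge1$. For $D\le1$ it follows from (\ref{plane}), since $t_j(t-\n\cdot\x,\n)\in[t^-,t^+]$.
\end{proof}

Let $P=\sum_{i,j}P_{ij}$, where $P_{ij}(t)=e_i\vel_i(t)\cdot\vect E_j^\rad(z_i(t))$, be the power supplied by $F^\rad$. For $T_1<T_2$ let $\Sigma(T_1,T_2)$ be the set of $(u,\n)$ such that $t_j(u,\n)\in[T_1,T_2]$ for all $j$.

\begin{lemma}[Radiated Energy]\label{lem:energy}
Every regular motion satisfies
\[
 \frac1{4\pi}\int_{\Sigma(T_1,T_2)}\|\partial_u\W\|^2\,du\,d\n\le-\int_{T_1}^{T_2}P\,dt+\mathcal E(T_1,T_2)
\]
with $|\mathcal E|\le C$. If all $\ddot\q_i$ and $\dddot\q_i$ tend to zero as $|t|\to\infty$, then $\mathcal E(-T,T)\to0$ as $T\to\infty$.
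\end{lemma}

\begin{proof}
We straighten the world lines outside $[T_1,T_2]$ and mark the new quantities by a tilde. Put $\tilde\q_j=\q_j$ on $[T_1,T_2]$ and
\[
 \tilde\vel_j(t)=\vel_j(T_2)+\psi(t-T_2)\big(\vel_j(t)-\vel_j(T_2)\big)\qquad(t\ge T_2),
\]
and proceed likewise at $T_1$. Here $\psi$ is smooth with values in $[0,1]$, equals one near $0$, and vanishes on $[1,\infty)$. The new speeds are at most $v$. The second and third derivatives of $\tilde\q_j$ at $t$ are bounded by $C$ times the maximum of those of $\q_j$ on $[t-1,t+1]$. The new world lines may intersect. This is harmless, since Lemmas \ref{lem:plane} and \ref{lem:bounds} concern one world line at a time.

The function $\partial_u\tilde\W$ has compact support. Using (\ref{plane}) and substituting $u=t-\n\cdot\tilde\q_i(t)$, we get
\[
 -\int_\R\tilde P\,dt=-\frac1{4\pi}\int\tilde\W\cdot\partial_u^2\tilde\W\,du\,d\n=\frac1{4\pi}\int\|\partial_u\tilde\W\|^2\,du\,d\n .
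\]
Since $\partial_u\tilde\W=\partial_u\W$ on $\Sigma(T_1,T_2)$, the stated inequality holds with $\mathcal E=\int(1_{[T_1,T_2]}P-\tilde P)\,dt$.

Fix $i$ and $j$, possibly equal. Let $S_1$ and $S_2$ be the sets of $t$ for which $\tilde z_i(t)$ is linked to some $\tilde z_j(s)$ with $s\in[T_1-1,T_1]$ and $s\in[T_2,T_2+1]$, respectively. The times $s$ linked to a given $t$ form an interval containing $t$. For $t\notin S_1\cup S_2$ this interval lies either in $(T_1,T_2)$ or outside $[T_1-1,T_2+1]$. In both cases $\tilde P_{ij}(t)=1_{[T_1,T_2]}(t)P_{ij}(t)$.

By (\ref{linked}), $S_k$ has measure at most $C(1+D_{ij}(T_k))$, and on $S_k$ we have $1+\tilde D_{ij}(t)\ge(1+D_{ij}(T_k))/C$. Also $D_{ij}=\tilde D_{ij}$ on $[T_1,T_2]$. So by Lemma \ref{lem:bounds}, the contribution of $S_k$ to $\mathcal E$ is at most $C$ times the supremum of the values $b_j$ and $\tilde b_j$ that occur. This proves $|\mathcal E|\le C$.

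For $T_1=-T$ and $T_2=T$, all old and new world lines satisfy $\|\q(t)\|\le C_0+v|t|$ with $C_0$ independent of $T$. Linked times then obey $(1+v)|s|\ge(1-v)|t|-2C_0$. Hence the moduli of all times entering these values $b_j$ and $\tilde b_j$ tend to infinity with $T$, uniformly. This proves the last claim.
\end{proof}

\begin{lemma}[Bounded Work]\label{lem:work}
If a regular motion solves LD on $[T_1,T_2]$, then $\big|\int_{T_1}^{T_2}P\,dt\big|\le C$.
\end{lemma}

\begin{proof}
The time components of (\ref{LD}) add up to
\[
 \frac d{dt}\sum_im_iU_i^0=P+\sum_{i\ne j}\big(G^0_{ij,-}+G^0_{ji,+}\big),
\]
and the $U_i^0$ are bounded. Lemma \ref{lem:conf} with $K=(1,\vect 0)$ gives
\[
 \int_{T_1}^{T_2}G^0_{ij,-}\,dt+\int_{s(T_1)}^{s(T_2)}G^0_{ji,+}\,ds=\frac{e_ie_j}2\big(\Phi(T_2)-\Phi(T_1)\big),
\]
where $|\Phi|\le C/D_{ij}\le C$. It remains to bound the integrals of $G^0_{ji,+}$ over $[s(T_k),T_k]$. For these $s$ the point $z_j(s)$ is linked to $z_i(T_k)$. By (\ref{linked}) and Lemma \ref{lem:bounds}, the interval has length at most $CD_{ij}(T_k)$ and the integrand is bounded by $C/D_{ij}(T_k)$.
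\end{proof}

We shall pass to limits as follows. Take a sequence of regular motions with the same constants in which a fixed particle $i$ is at the origin at time $0$. Along a subsequence, each $\q_j(0)$ either converges or tends to infinity. Along a further subsequence, the world lines of the first kind converge in $C^2_{loc}$ to a motion, which we call a \emph{limit cluster}. Their mutual forces converge locally uniformly by (\ref{LW}). The fields of the other particles tend to zero locally uniformly by Lemma \ref{lem:bounds}. So if the motions solve WF, the limit cluster solves WF.

Suppose that the motions solve LD up to errors tending to zero locally uniformly. By (\ref{Dirac}), LD expresses $\dddot\q_j$ as a continuous function of $\dot\q_j$, $\ddot\q_j$ and the retarded force. The convergence then holds in $C^3_{loc}$, and the limit cluster is a regular solution of LD.

\begin{proof}[Proof of Theorem \ref{thm:LD}]
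Fix a large $T_1$ and let $T_2\to\infty$ in Lemmas \ref{lem:energy} and \ref{lem:work}. This shows that $\partial_u\W$ is square integrable on $[u_0,\infty)\times S^2$ for some $u_0$.

Fix $i$ and a sequence $t_k\to\infty$. Translate the motion by $-z_i(t_k)$ and pass to a limit cluster. It solves LD on $\R$. For the $k$-th translate, $\partial_u\W(u,\n)$ is replaced by $\partial_u\W(u+t_k-\n\cdot\q_i(t_k),\n)$, which tends to zero in $L^2_{loc}$. By (\ref{plane}), the fields $F^\rad$ of the translates tend to zero as distributions. The contributions of the particles outside the cluster tend to zero by Lemma \ref{lem:bounds}, and those of the cluster converge by (\ref{plane}). Hence the limit cluster satisfies AC, and so it solves WF.

By Theorem \ref{thm:main} its world lines are straight. Thus $\ddot\q_i(t_k)$ and $\dddot\q_i(t_k)$ tend to zero along the subsequence. The sequence $t_k$ was arbitrary, so (i) follows. If $D_{ij}$ stays bounded, then $j$ belongs to the limit cluster and its limit world line is parallel to that of $i$. Now Theorem \ref{thm:main}(ii) gives (ii). For $t\to-\infty$ we fix $T_2$, let $T_1\to-\infty$, and argue in the same way.
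\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:both}]
Assertion (i): Subtracting (\ref{WF}) from (\ref{LD}) gives $F^\rad(z_i)\dot z_i=0$ for all $i$, and hence $P=0$. By Theorem \ref{thm:LD}, all $\ddot\q_i$ and $\dddot\q_i$ tend to zero as $|t|\to\infty$. The sets $\Sigma(-T,T)$ exhaust $\R\times S^2$, so Lemma \ref{lem:energy} gives $\partial_u\W=0$. All directions are dark, and Theorem \ref{thm:main} applies.

Assertion (ii): Otherwise there is a counterexample for each $\varepsilon=1/k$, and we may assume that the index $i$ is the same for all $k$. Translate $z_i(t_0)$ to the origin and pass to a limit cluster. It is regular, solves both WF and LD, and has $\|\ddot\q_i(0)\|\ge\delta$. This contradicts (i).
\end{proof}

\section{Driven and Approximate Absorbers}\label{sec:limits}

The decay rate in Theorem \ref{thm:main} is sharp. Let $0<v<1$. Put two unit charges on the $x_1$-axis at $x_1=\pm\sqrt{1+v^2t^2}$, and a charge $-(1-v^2)/4$ at rest at the origin. The hyperplane $t-\n\cdot\x=u$ meets the outer world lines at the two roots of $x_1^2=1+v^2(u+n_1x_1)^2$. The sum of these roots is linear in $u$. So all directions are dark and AC holds.

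The WF force on the middle charge vanishes by symmetry. On an outer charge it has outward component
\[
 \frac{1-v^2}{(2vt)^2}-\frac{1-v^2}{4(vt)^2}+O(|t|^{-3})=O(|t|^{-3}),
\]
and the inertial term has the same order. Hence, for any masses, this accelerated motion solves (\ref{MLSI}) with $g_i=O(|t|^{-3})$. These forces can be realized in ML-SI. The free fields $\sum_{j\ne i}F_{0,j}$ can be prescribed independently for each $i$, and the free wave with $\vect E=(\varphi(t-x_3)+\varphi(t+x_3),0,0)$ exerts the force $2e_i\varphi(t)$ along the axis.

Our results do not exclude approximate absorption for large $N$. The rotating rings of Thomson \cite{Thomson} illustrate this. Let $N-1\ge2$ unit charges of equal mass move equally spaced on the unit circle with fixed speed $0<v<1$. By symmetry their mutual WF forces are radial, and their electric field vanishes at the center. A suitable charge at the center therefore turns the ring into an exact solution of WF. The functions $\W_j$ of the ring are equally spaced translates of one analytic periodic function of $u$. Only harmonics divisible by $N-1$ survive in the sum, so (\ref{plane}) gives $F^\rad=O(e^{-cN})$ for some $c>0$. The damping term (\ref{Dirac}) of each ring charge is non-zero and independent of $N$. Thus LD holds with an exponentially small relative error, which by Theorem \ref{thm:both} is never zero.

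For regular motions of finitely many point charges, radiation damping can therefore emerge from WF only as an approximation, in line with the view taken in \cite{BDDH14}. We have not shown that this approximation is good for typical large systems. We also leave open the analogue of Theorem \ref{thm:main} for the rigid charges of \cite{BDD}, and whether force-free families of non-parallel straight world lines exist for charges of mixed sign.

\appendix
\section{An Abstract Lemma on Power Sums}

The following is a form of the classical method of Prony.

\begin{lemma}[Weighted Power Sums]\label{lem:power}
Let $e_1,\dots,e_N$ be non-zero numbers, and let $L_1,\dots,L_N:\R\to\C$ take distinct values at one point. Suppose that $p_k=\sum_ie_iL_i^k$ is a polynomial for every $k\ge0$. Then for each $e$ the coefficients of $\prod_{e_i=e}(w-L_i(s))$ agree, for all but finitely many $s$, with rational functions of $s$.
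\end{lemma}

\begin{proof}
The Hankel determinant
\[
 \Delta=\det(p_{j+k})_{0\le j,k<N}=\prod_ie_i\prod_{i<j}(L_i-L_j)^2
\]
is a non-zero polynomial. We discard its zeros, so that the $L_i(s)$ are distinct. Write $Q=\prod_i(w-L_i)=\sum_{j=0}^Na_jw^j$. Then $a_N=1$ and $\sum_ja_jp_{j+k}=0$ for $0\le k<N$. By Cramer's rule the $a_j$ are rational in $s$.

The polynomial $H=\sum_ie_i\prod_{j\ne i}(w-L_j)$ equals $Q\sum_{k\ge0}p_kw^{-k-1}$ for large $w$, so its coefficients are rational too. Now $H-e\,\partial_wQ$ vanishes at $w=L_i$ if and only if $e_i=e$. The product in question is therefore the monic greatest common divisor of $Q$ and $H-e\,\partial_wQ$. Euclid's algorithm in $\C(s)[w]$ commutes with evaluation at all but finitely many $s$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BDD} G. Bauer, D.-A. Deckert, D. D\"urr, Maxwell--Lorentz dynamics of rigid charges, \emph{Comm. Partial Differential Equations} 38 (2013).
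\bibitem{BDD2} G. Bauer, D.-A. Deckert, D. D\"urr, On the existence of dynamics of Wheeler--Feynman electromagnetism, arXiv:1009.3103.
\bibitem{BDDH14} G. Bauer, D.-A. Deckert, D. D\"urr, G. Hinrichs, On irreversibility and radiation in classical electrodynamics of point particles, arXiv:1306.3756.
\bibitem{BDDH17} G. Bauer, D.-A. Deckert, D. D\"urr, G. Hinrichs, Global solutions to the electrodynamic two-body problem on a straight line, arXiv:1603.05115.
\bibitem{CG} A. Carati, L. Galgani, Nonradiating normal modes in a classical many-body model of matter-radiation interaction, \emph{Nuovo Cimento B} 118 (2003).
\bibitem{DeLuca} J. De Luca, Minimizers with discontinuous velocities for the electromagnetic variational method, arXiv:1005.2334.
\bibitem{Dirac} P. A. M. Dirac, Classical theory of radiating electrons, \emph{Proc. Roy. Soc. London A} 167 (1938), 148--169.
\bibitem{Griffiths} P. A. Griffiths, Variations on a theorem of Abel, \emph{Invent. Math.} 35 (1976), 321--390.
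\bibitem{Harris} J. Harris, \emph{Algebraic Geometry: A First Course}, Springer, 1992.
\bibitem{Jackson} J. D. Jackson, \emph{Classical Electrodynamics}, 3rd ed., Wiley, 1999.
\bibitem{KKM} V. V. Kassandrov, I. Sh. Khasanov, N. V. Markova, Algebraic dynamics on a single worldline: Vieta formulas and conservation laws, arXiv:1402.6158.
\bibitem{KS} A. Komech, H. Spohn, Long-time asymptotics for the coupled Maxwell--Lorentz equations, \emph{Comm. Partial Differential Equations} 25 (2000), 559--584.
\bibitem{Marino} M. Marino, On the nonradiating motion of point charges, arXiv:0805.1862.
\bibitem{Newman} E. T. Newman, Maxwell fields and shear-free null geodesic congruences, \emph{Class. Quantum Grav.} 21 (2004).
\bibitem{Ryder} L. H. Ryder, Conformal invariance and action-at-a-distance in electrodynamics, \emph{J. Phys. A} 7 (1974).
\bibitem{Schild} A. Schild, Electromagnetic two-body problem, \emph{Phys. Rev.} 131 (1963), 2762--2766.
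\bibitem{Thomson} J. J. Thomson, The magnetic properties of systems of corpuscles describing circular orbits, \emph{Phil. Mag.} 6 (1903).
\bibitem{Weimann} M. Weimann, La trace via le calcul r\'esiduel: une nouvelle version du th\'eor\`eme d'Abel-inverse, formes ab\'eliennes, arXiv:math/0405491.
\bibitem{WF45} J. A. Wheeler, R. P. Feynman, Interaction with the absorber as the mechanism of radiation, \emph{Rev. Mod. Phys.} 17 (1945), 157--181.
\bibitem{WF49} J. A. Wheeler, R. P. Feynman, Classical electrodynamics in terms of direct interparticle action, \emph{Rev. Mod. Phys.} 21 (1949), 425--433.
\bibitem{Whittaker} E. T. Whittaker, On the partial differential equations of mathematical physics, \emph{Math. Ann.} 57 (1903), 333--355.
\bibitem{Wood} J. A. Wood, A simple criterion for local hypersurfaces to be algebraic, \emph{Duke Math. J.} 51 (1984), 235--237.
\end{thebibliography}

\end{document}
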